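\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S}
\newcommand{\sS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[Fractional shrinking doughnuts]
{Existence and Nonexistence of Shrinking Doughnuts for the
Fractional Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq2$ and every order $s$ close to $1$, we construct a smooth
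solid torus of revolution in $\R^{n+1}$ that shrinks homothetically under the
fractional mean curvature flow.  Its profile curve is symmetric and strictly
convex, and it converges to that of Angenent's doughnut as $s\to1$.  For $s$
close to $0$ we prove that no such torus exists, even if convexity is weakened
to monotonicity of the four quarters of the profile curve.  Whether Angenent's
doughnut has a fractional counterpart therefore depends on the order.
Existence follows by rewriting the nonlocal equation as a compact perturbation
of a shooting problem.  Nonexistence follows from a nonlocal Rayleigh--Plateau
instability of the hole.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\geq2$ and an order $s\in(0,1)$.  Let $E\subset\R^{n+1}$ be a
bounded open set with $C^2$ boundary and outward unit normal $\nu$.  Its
fractional mean curvature at $X\in\partial E$ is
\begin{equation}\label{eq:Hs}
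 H_s(X)=\mathrm{p.v.}\int_{\R^{n+1}}
 \frac{\chi_{E^c}(Y)-\chi_E(Y)}{|X-Y|^{n+1+s}}\,dY.
\end{equation}
This is the first variation of the fractional perimeter of
Caffarelli--Roquejoffre--Savin~\cite{CRS}.  As $s\to1$, the quantity
$(1-s)H_s$ tends to a multiple of the mean curvature $H$; see \cite{AV,CV}.
The fractional mean curvature flow is
\begin{equation}\label{eq:flow}
 \left\langle\frac{\partial X}{\partial t},\nu\right\rangle=-H_s.
\end{equation}
Given $\mu>0$, the sets $((1+s)\mu(T-t))^{1/(1+s)}E$ solve \eqref{eq:flow}
exactly when
\begin{equation}\label{eq:shrinker}
 H_s=\mu\langle X,\nu\rangle\qquad\text{on }\partial E.
\end{equation}
We then call $E$ a self-shrinker.  A dilation of $E$ gives $\mu$ any desired
value.  The question addressed here is whether a self-shrinker can be a solid
torus.

For the classical mean curvature flow, self-shrinkers describe singularities
through the monotonicity formula of Huisken~\cite{Huisken}, and the first
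closed embedded example other than the sphere was the doughnut of
Angenent~\cite{Angenent}.  Its uniqueness among embedded tori of revolution,
conjectured by Kleene--M{\o}ller~\cite{KM}, was recently established by
Duan~\cite{Duan} for $n=2$ and by Perdomo--Wei~\cite{PW} for all $n$; see also
Peng~\cite{Peng}.  A shrinking torus without rotational symmetry was found by
Palasek~\cite{Palasek}.

For the flow \eqref{eq:flow}, weak solutions were constructed by
Imbert~\cite{Imbert} and Chambolle--Morini--Ponsiglione~\cite{CMP}, classical
solutions by Julin--La Manna~\cite{JLM}, and neckpinches by
Cinti--Sinestrari--Valdinoci~\cite{CSV}.  Few self-shrinkers are known.
Cesaroni--Novaga obtained examples bounded by concentric spheres~\cite{CN1},
and convex examples bifurcating from the ball~\cite{CN2}.  To our knowledge,
every compact example found so far is bounded by topological spheres, and the
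existence of a fractional analogue of Angenent's doughnut has not been decided
for any $n$ or $s$.  The two classical routes to the doughnut are unavailable:
rotational symmetry does not turn \eqref{eq:shrinker} into an ODE, and no
substitute for the Gaussian area is known.

We show that the answer depends on $s$.  By a \emph{profile curve} we mean a
regular simple closed curve in the half-plane $\{(x,r):r>0\}$, oriented
counterclockwise.  If it bounds the region $D$, it generates the solid torus
\[
 E=\{(x,y)\in\R\times\R^n:(x,|y|)\in D\}.
\]
We say that $E$ is of \emph{Angenent type} if its profile curve is smooth and
symmetric under $x\mapsto-x$, and if the half of the curve in $\{x\geq0\}$
consists of an \emph{inner arc}, on which $x$ and $r$ are nondecreasing,
followed by an \emph{outer arc}, on which $x$ is nonincreasing and $r$ is
nondecreasing.  Every smooth symmetric convex profile curve has this form.

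\begin{theorem}\label{thm:main}
For every $n\geq2$ there are orders $0<s_0<s_1<1$ with the following
properties.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item For each $s\in(s_1,1)$ there is a smooth self-shrinker $E_s$ of
 Angenent type whose profile curve has positive curvature.  In particular,
 $\partial E_s$ is an embedded copy of $\Sn^1\times\Sn^{n-1}$.
 \item The sets $E_s$ can be chosen so that, as $s\to1$, their profile curves
 converge in $C^2$ to the profile curve of Angenent's doughnut.
 \item For $s\in(0,s_0)$ there is no self-shrinker of Angenent type.
\end{enumerate}
\end{theorem}

The theorem does not decide the orders in $[s_0,s_1]$, and part (iii) says
nothing about tori that are not of Angenent type.

The existence proof has three parts.  First, we show that the classical
shooting function changes sign at the closed orbit.  This requires a proof of
Angenent's theorem with some extra information.  We arrange it as
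Cheng--Lai--Wei~\cite{CLW} do for $\sigma_k$-flows, by shooting from the inner
equator, separating the shooting set from the cylinder, and passing to its
supremum.  The sign change then comes from analyticity, which was used for
finiteness results by Mramor~\cite{Mramor}.  Second, we isolate the singular
part of the limit $s\to1$ in one Fourier multiplier.  Inverting it turns
\eqref{eq:shrinker} into the classical profile equation with a compact forcing
term of size $O(1-s)$.  Third, Schauder's theorem determines the initial
radius and the forcing term together.  Neither nondegeneracy nor uniqueness of
the classical doughnut is needed; we use \cite{PW} only to name the limit in
(ii).  Perturbation from $s=1$ was used earlier, by a different method, in the
construction of nonlocal catenoids by D\'avila--del Pino--Wei~\cite{DPW}.

The obstruction in (iii) lies in the hole.  At the inner equator,
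\eqref{eq:shrinker} requires $H_s<0$.  For small $s$, however, $H_s$ is
positive wherever there is an exterior tangent ball that is not extremely
small, provided that $E$ is sparse at large distances.  This observation is
due to Bucur--Lombardini--Valdinoci~\cite{BLV}.  We prove the required
sparseness uniformly for self-shrinkers of Angenent type, and deduce that the
hole contains a long thin neck.  Long cylinders are unstable, as is reflected
in the nonlocal Delaunay surfaces of Cabr\'e--Fall--Weth~\cite{CFW}, and we
show that such a neck cannot widen monotonically.  The difficulty is that no
curvature bound is available on the neck, so that it cannot be treated as a
perturbation of a cylinder.  We work instead with the exact equation for the
tangent angle.

Section~\ref{sec:reduction} expresses $H_s$ as an integral over the profile
curve.  Section~\ref{sec:shooting} treats the classical shooting problem.
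Section~\ref{sec:desing} removes the singularity at $s=1$, and
Section~\ref{sec:existence} proves (i) and (ii).  Section~\ref{sec:thin}
produces a long neck for small $s$, and Section~\ref{sec:neck} excludes it,
which proves (iii).

\section{Rotational reduction and the profile kernels}\label{sec:reduction}

Put $m=n-1$.  For a $C^2$ profile curve $\gamma(t)=(x(t),r(t))$, define the
tangent angle $\theta$ and the curvature $\kappa$ by
\[
 \gamma'=|\gamma'|(\cos\theta,\sin\theta),\qquad
 \kappa=\frac{\det(\gamma',\gamma'')}{|\gamma'|^3}.
\]
At $X=(x,r\omega)$, where $\omega\in\Sn^m$, the outward normal is
$\nu=(\sin\theta,-\cos\theta\,\omega)$.  The mean curvature and the support
function are
\begin{equation}\label{eq:HQ}
 H=\kappa-\frac{m\cos\theta}{r},\qquad
 Q:=\langle X,\nu\rangle=x\sin\theta-r\cos\theta.
\end{equation}
A bar always denotes evaluation at a second parameter $\bar t=t+h$.  With $e$
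the first basis vector of $\R^n$ and $q=(m+2+s)/2$, set
$d=|\bar\gamma-\gamma|$, $\xi=d/\sqrt{r\bar r}$, and
\[
 P_s(\xi)=\int_{\Sn^m}\frac{\xi^{2+s}\,d\omega}{(\xi^2+|\omega-e|^2)^{q}},
 \qquad
 N_s(\xi)=\int_{\Sn^m}
 \frac{\xi^{s}|\omega-e|^2\,d\omega}{(\xi^2+|\omega-e|^2)^{q}}.
\]
These two kernels account for the integration in the rotational directions.

\begin{proposition}\label{prop:reduction}
If $\gamma$ is parametrised over $\R/2\pi\Z$, then
\begin{equation}\label{eq:reduced}
 H_s=\frac2s\int_{-\pi}^{\pi}\Bigl(\frac{\bar r}{r}\Bigr)^{m/2}
 \left[P_s(\xi)\frac{\det(\bar\gamma-\gamma,\bar\gamma')}{d^{2+s}}
 -N_s(\xi)\frac{\bar x'}{2\bar r\,d^{s}}\right]dh.
\end{equation}
\end{proposition}

\begin{proof}
The field $(Y-X)|Y-X|^{-n-1-s}$ has divergence $-s|Y-X|^{-n-1-s}$, so
\eqref{eq:Hs} takes the standard boundary form
\[
 H_s(X)=\frac2s\int_{\partial E}
 \frac{\langle Y-X,\nu(Y)\rangle}{|Y-X|^{n+1+s}}\,dY.
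\]
For $X=(x,re)$ and $Y=(\bar x,\bar r\omega)$ we have
$dY=\bar r^m|\bar\gamma'|\,d\omega\,dh$ and
\begin{align*}
 |Y-X|^2&=r\bar r\,(\xi^2+|\omega-e|^2),\\
 |\bar\gamma'|\langle Y-X,\nu(Y)\rangle
 &=\det(\bar\gamma-\gamma,\bar\gamma')-\tfrac12r\bar x'|\omega-e|^2.
\end{align*}
Integration in $\omega$ gives \eqref{eq:reduced}.
\end{proof}

The behaviour of the kernels at $\xi=0$ is described by the constant
$p_s=\int_{\R^m}(1+|v|^2)^{-q}\,dv$.

\begin{lemma}\label{lem:kernels}
For $s\in[1/2,1]$, $\xi>0$, and every integer $j\geq0$,
\[
 \bigl|\partial_\xi^j(P_s-p_s)\bigr|
 +\Bigl|\partial_\xi^j\Bigl(N_s-\frac{mp_s}{s}\Bigr)\Bigr|
 \leq C(n,j)\,\xi^{s-j}.
\]
\end{lemma}

\begin{proof}
The image of $d\omega$ under $u=|\omega-e|$ is the measure
$|\Sn^{m-1}|u^{m-1}(1+\psi(u))\,du$ on $(0,\infty)$, where
\[
 \psi(u)=(1-u^2/4)^{(m-2)/2}\chi_{(0,2)}(u)-1.
\]
If $\psi$ is replaced by $0$, then $P_s$ becomes $p_s$ and $N_s$ becomes
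$\int_{\R^m}|v|^2(1+|v|^2)^{-q}dv$.  The latter equals $mp_s/s$, because the
divergence of $v(1+|v|^2)^{1-q}$ has integral zero.  The contribution of
$\psi$ to either kernel is at most
\[
 C\xi^s\int_0^\infty|\psi(u)|u^{m-1}(\xi^2+u^2)^{1-q}\,du
 \leq C\xi^s\int_0^\infty|\psi(u)|u^{-1-s}\,du\leq C\xi^s,
\]
since $\psi=O(u^2)$ at $0$, $\psi$ is integrable near $2$, and $\psi=-1$
beyond $2$.  Any power of $\xi\partial_\xi$ multiplies the integrands by a
polynomial in $\xi^2/(\xi^2+u^2)$, so the same bound holds after
differentiation.
\end{proof}

We also record a cruder estimate, valid for all $s\in(0,1)$.  A round
$m$-sphere meets a ball of radius $R$ in measure at most $C(n)R^m$.  Summing
over dyadic balls centred at $X$, we obtain
\begin{equation}\label{eq:ring}
 \int_{\Sn^m}\frac{\bar r^m\,d\omega}{|X-(\bar x,\bar r\omega)|^{n+1+s}}
 \leq C(n)\,d^{-2-s}.
\end{equation}

\section{The classical shooting set and its critical orbit}
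\label{sec:shooting}

In this section $t$ is arclength.  By \eqref{eq:HQ}, the classical equation
$H=Q$ is the system
\begin{equation}\label{eq:ode}
 x'=\cos\theta,\qquad r'=\sin\theta,\qquad
 \theta'=\kappa=x\sin\theta+\Bigl(\frac mr-r\Bigr)\cos\theta.
\end{equation}
We take the initial state $(x,r,\theta)=(0,\delta,0)$ with
$0<\delta<\sqrt m$, so that $\kappa(0)>0$.  The shooting set $\sS$ consists of
those $\delta$ for which there is $\ell>0$ such that
\[
 x>0\ \text{ and }\ 0<\theta<\pi\ \text{ on }(0,\ell),\qquad
 x(\ell)=0,\qquad \theta(\ell)<\pi.
\]

\subsection{Convexity and small initial radii}

An orbit that reaches a vertical tangent is convex; compare
\cite[Proposition~3.2]{PW}.

\begin{lemma}\label{lem:convex}
Suppose that $0<\theta<\pi/2$ on $(0,t_+)$ and $\theta(t_+)=\pi/2$.  Then there
is a first $\ell>t_+$ at which $x=0$ or $\theta=\pi$, and $\kappa>0$ on
$[0,\ell]$.
\end{lemma}

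\begin{proof}
With $b=x\cos\theta+(r-m/r)\sin\theta$, differentiation of \eqref{eq:ode}
yields
\[
 \kappa'=b\kappa-\frac m{r^2}\sin\theta\cos\theta.
\]
Hence $\kappa\exp(-\int b)$ decreases while $0<\theta<\pi/2$ and increases
while $\pi/2<\theta<\pi$.  Since $\kappa(t_+)=x(t_+)>0$, the curvature is
positive on $[0,t_+]$, and it stays positive as long as $\theta\leq\pi$.
From any parameter slightly larger than $t_+$ onwards we therefore have
$x'\leq-c<0$ and $r\geq\delta$, until $\theta=\pi$.  One of the two events
must occur at a finite parameter.
\end{proof}

The lemma applies to every $\delta\in\sS$, because $x$ cannot return to zero
while $\theta<\pi/2$.  We next use the instability of the hyperplane $x=0$ to
show that $\sS$ is not empty.

\begin{lemma}\label{lem:small}
Every sufficiently small $\delta>0$ belongs to $\sS$.
\end{lemma}

\begin{proof}
Let $w(r)=r^me^{-r^2/2}$.  Fix a Lipschitz function $\eta$, supported in an
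interval $[a,R]\subset(0,\infty)$, with
\begin{equation}\label{eq:plane-unstable}
 \int w\eta'^2\,dr<\frac12\int w\eta^2\,dr.
\end{equation}
As $m\geq1$, it suffices to take $a$ small and $R$ large, and to let $\eta$
equal $1$ on $[\sqrt a,R-1]$, with a logarithmic cut-off on $[a,\sqrt a]$ and
a linear one on $[R-1,R]$.

Follow the orbit as long as $x>0$, $0<\theta<\pi$, and $r<R$.  There it is a
graph $x=f(r)$ with $f'=\cot\theta$, and \eqref{eq:ode} gives
\begin{equation}\label{eq:flux}
 \frac{d}{dr}(w\cos\theta)=-wf\sin\theta.
\end{equation}
For small $\delta$, the minimum of $w(r)r^{-1/2}$ on $[\delta,R]$ is attained
at $\delta$.  Thus $\cos\theta\leq w(\delta)/w(r)\leq\sqrt{\delta/r}$.  It
follows that $f'\leq\sqrt{\delta/(r-\delta)}$ and $f\leq2\sqrt{\delta R}$.
Since $\int_0^rw\leq Cw(r)$ on $(0,R]$, a second use of \eqref{eq:flux} gives
\[
 -C\sqrt\delta\leq\cos\theta\leq\sqrt{\delta/r}.
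\]
For small $\delta$ the segment therefore ends with $0<\theta<\pi$, and either
$x=0$ or $r=R$.  In the first case $\delta\in\sS$.  Otherwise $f>0$ and
$\sin\theta\geq1/2$ on $[a,R]$.  We then multiply \eqref{eq:flux} by
$\eta^2/f$ and use $\cos\theta=f'\sin\theta$ to obtain
\[
 \int w\sin\theta\,\eta^2\,dr
 =\int w\sin\theta\,f'\Bigl(\frac{\eta^2}f\Bigr)'dr
 \leq\int w\sin\theta\,\eta'^2\,dr,
\]
which contradicts \eqref{eq:plane-unstable}.
\end{proof}

\subsection{Bounds at the vertical tangent}

For $\delta\in\sS$, write $(x_+,r_+)$ for the point at which $\theta=\pi/2$.
Both coordinates can be controlled.

\begin{lemma}\label{lem:bounds}
If $\delta\in\sS$, then $x_+\leq\pi/2$ and $x_+(r_+-m/r_+)\leq\pi/2$.
\end{lemma}

\begin{proof}
The arcs before and after $t_+$ are graphs $r=g_1(x)$ and $r=g_2(x)$ over
$[0,x_+)$, with $g_1<g_2$ and $g_2'\leq0\leq g_1'$.  Both functions solve
\[
 g''=(1+g'^2)\Bigl(xg'+\frac{m-g^2}{g}\Bigr).
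\]
Let $v$ be either $\sqrt m-g_1$ or $g_2-\sqrt m$.  Then $v'\leq0$, and
$v''\leq-v$ wherever $v\geq0$.  Suppose that $x_+>\pi/2$.  If $v(\pi/2)>0$,
then $v>0$ on $[0,\pi/2]$, so $v'\cos x+v\sin x$ is nonincreasing there and
$v(\pi/2)\leq v'(0)\leq0$.  Hence $v(\pi/2)\leq0$ for both choices of $v$,
contrary to $g_1<g_2$.

For the second bound we may assume $r_+>\sqrt m$.  On $[t_+,\ell]$, equation
\eqref{eq:ode} gives $\theta'\geq(r_+-m/r_+)(-x')$.  Integration over this
interval completes the proof.
\end{proof}

\subsection{A change of sign}

The supremum of the shooting set yields a closed curve, and the return angle
passes through $\pi$ there.

\begin{proposition}\label{prop:sign}
The number $\delta_*=\sup\sS$ lies in $(0,\sqrt m)$.  Its orbit traces a
smooth symmetric profile curve $\gamma_*$ with $\kappa>0$.  For $\delta$ near
$\delta_*$, the function $x$ has a first positive zero $\ell(\delta)$, and
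$\Theta(\delta)=\theta(\ell(\delta))-\pi$ is continuous and satisfies
\[
 \Theta(\delta)<0\ \text{ if }\delta<\delta_*,\qquad
 \Theta(\delta)>0\ \text{ if }\delta>\delta_*.
\]
\end{proposition}

\begin{proof}
\medskip\noindent\textbf{Step 1: the limiting orbit has a vertical tangent.}
Lemma~\ref{lem:small} gives $\delta_*>0$.  The orbit with $\delta=\sqrt m$ is
the line $r=\sqrt m$.  Nearby orbits reach $x=2$ while $|\theta|<\pi/4$, so
their parameters are not in $\sS$ by Lemma~\ref{lem:bounds}.  Thus
$\delta_*<\sqrt m$.

Let $\delta_j\in\sS$ tend to $\delta_*$.  Since $\kappa(0)>0$ for $\delta_*$,
the corresponding orbits satisfy $x_+\geq c>0$.  By Lemma~\ref{lem:bounds},
the numbers $x_+$, $r_+$, and $t_+\leq x_++r_+$ are bounded independently of
$j$.  Up to $t_+$, the orbits thus stay in a fixed compact subset of
$\{r>0\}$, and their angles increase.  By continuous dependence, the orbit of
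$\delta_*$ satisfies the hypothesis of Lemma~\ref{lem:convex}.  Let $\ell_*$
be the parameter provided by that lemma.

\medskip\noindent\textbf{Step 2: the limiting orbit closes.}
On a fixed interval slightly larger than $[0,\ell_*]$, all nearby orbits have
$\kappa>0$ and $\theta<3\pi/2$.  Along each of them $\theta$ increases, while
$x$ first increases and then decreases.  If $\theta(\ell_*)<\pi$, then
$x(\ell_*)=0$ and $x'(\ell_*)<0$, so a neighbourhood of $\delta_*$ lies in
$\sS$.  If $x(\ell_*)>0$, then all nearby orbits cross $\theta=\pi$ while
$x>0$, so a neighbourhood of $\delta_*$ misses $\sS$.  Neither is possible at
the supremum.  Hence $x(\ell_*)=0$ and $\theta(\ell_*)=\pi$.  The system
\eqref{eq:ode} is invariant under $(t,x,\theta)\mapsto(-t,-x,-\theta)$ and is
$2\pi$-periodic in $\theta$.  The orbit therefore continues as its own mirror
image and closes smoothly.

\medskip\noindent\textbf{Step 3: the sign of $\Theta$.}
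As $x'(\ell_*)=-1$, the functions $\ell$ and $\Theta$ are real analytic near
$\delta_*$.  By the monotonicity noted in Step~2, a nearby $\delta$ belongs to
$\sS$ if and only if $\Theta(\delta)<0$.  Thus $\Theta\geq0$ to the right of
$\delta_*$, and $\Theta<0$ along a sequence increasing to $\delta_*$.  In
particular $\Theta\not\equiv0$, so its zero at $\delta_*$ is isolated.  The
stated signs follow.
\end{proof}

\section{Desingularisation at order one}\label{sec:desing}

Write $\eps=1-s$.  Let $W^\beta$ be the $L^2$-based Sobolev space of real
order $\beta$ on $\R/2\pi\Z$, with norm $\|\cdot\|_\beta$.  We recall that
$W^\beta$ is an algebra for $\beta\geq1$.  Composition with a smooth function
$\Phi$ maps bounded subsets of it to bounded subsets, with a bound
proportional to a $C^k$ norm of $\Phi$, where $k$ depends on $\beta$.
For $\beta\geq1$, we call a profile curve \emph{$(\beta,M)$-admissible} if
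\[
 \|\gamma\|_{\beta+2}\leq M,\qquad r\geq\frac1M,\qquad
 |\gamma(t+h)-\gamma(t)|\geq\frac{|h|}M\quad(|h|\leq\pi).
\]
For a periodic function $f$, define
\begin{equation}\label{eq:J}
 B_f(t,h)=\int_0^huf(t+u)\,du,\qquad
 J_sf(t)=\eps\int_{-\pi}^\pi\frac{B_f(t,h)}{|h|^{2+s}}\,dh.
\end{equation}
The operator $J_s$ can be inverted with a small loss of derivatives.

\begin{lemma}\label{lem:J}
There are absolute constants $\eps_0\in(0,1/8)$ and $C$ such that, for
$0<\eps<\eps_0$, the operator $J_s$ is a Fourier multiplier with positive even
symbol, and
\[
 \|J_s^{-1}f-f\|_{\beta}\leq C\eps\|f\|_{\beta+1/4}
 \qquad\text{for every }\beta.
\]
\end{lemma}

\begin{proof}
By Fubini's theorem, the symbol is
\[
 j_k=\frac{2\eps}{1+s}\int_0^\pi(u^{-s}-\pi^{-1-s}u)\cos ku\,du.
\]
Thus $j_0=\pi^\eps$.  For $k\geq1$,
\[
 \int_0^\pi u^{-s}\cos ku\,du=k^{-\eps}\int_0^{k\pi}v^{-s}\cos v\,dv
 =k^{-\eps}\bigl(\eps^{-1}+O(1)\bigr),
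\]
and $\int_0^\pi u\cos ku\,du=O(k^{-2})$.  Hence $j_k=k^{-\eps}(1+O(\eps))$
uniformly in $k$, which gives
$|j_k^{-1}-1|\leq C\eps k^\eps(1+\log k)\leq C\eps k^{1/4}$.
\end{proof}

Up to a smoother remainder, $H_s$ is obtained by applying $J_s$ to a local
expression.

\begin{proposition}\label{prop:expansion}
Let $\mu_s=2p_s/(s\eps)$.  If $0<\eps<\eps_0$ and $\gamma$ is
$(\beta,M)$-admissible, then
\begin{equation}\label{eq:expansion}
 \frac{H_s}{\mu_s}=J_sF+\eps R_s[\gamma],\qquad
 F=|\gamma'|^\eps\Bigl(\kappa-\frac{m\cos\theta}{sr}\Bigr),
\end{equation}
where $\|R_s[\gamma]\|_{\beta+1/2}\leq C(n,\beta,M)$.
\end{proposition}

\begin{proof}
All constants in this proof depend only on $n$, $\beta$, and $M$.  For a
family of functions $k(\cdot,h)$, $0<|h|\leq\pi$, write $k=\cO(a)$ if
\[
 \|k(\cdot,h)\|_\beta\leq C|h|^a,\qquad
 \|k(\cdot,h)\|_{\beta+1}\leq C|h|^{a-1}.
\]
The Leibniz rule gives $\cO(a)\cO(a')=\cO(a+a')$.

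\medskip\noindent\textbf{Step 1: freeze the coefficients.}
If $b$ is bounded in $W^{\beta+1}$, then $b=\cO(0)$, and
$b(t+uh)-b(t)=\cO(1)$ uniformly for $0\leq u\leq1$.  Therefore
\[
 \bar\gamma=\gamma+\cO(1),\qquad \bar\gamma'=\gamma'+\cO(1),\qquad
 \frac{\bar\gamma-\gamma}{h}=\int_0^1\gamma'(t+uh)\,du=\gamma'+\cO(1).
\]
All these families are bounded in $W^{\beta+1}$.  The relations persist under
composition with a smooth function $\Phi$, because
\[
 \Phi(k_1)-\Phi(k_2)=(k_1-k_2)\cdot\int_0^1\nabla\Phi(k_2+u(k_1-k_2))\,du.
\]
By admissibility, $r$, $\bar r$, and $d/|h|$ lie between positive constants,
so this applies to their powers.  Moreover, $\xi=|h|\zeta$, where $\zeta$ is
bounded in $W^{\beta+1}$ and lies between positive constants.  By
Lemma~\ref{lem:kernels}, the function $\zeta\mapsto P_s(|h|\zeta)-p_s$ and
each of its derivatives are $O(|h|^s)$ on that range.  Hence
$P_s(\xi)=p_s+\cO(s)$, and likewise $N_s(\xi)=mp_s/s+\cO(s)$.  We conclude
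that
\begin{equation}\label{eq:frozen}
\begin{aligned}
 \Bigl(\frac{\bar r}r\Bigr)^{m/2}\Bigl(\frac{|h|}d\Bigr)^{2+s}
 P_s(\xi)\,\bar\gamma'&=p_s|\gamma'|^{-2-s}\gamma'+\cO(s),\\
 \Bigl(\frac{\bar r}r\Bigr)^{m/2}\Bigl(\frac{|h|}d\Bigr)^{s}
 N_s(\xi)\frac{\bar x'}{\bar r}
 &=p_s|\gamma'|^\eps\frac{m\cos\theta}{sr}+\cO(s).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Step 2: a commutator estimate.}
For $f$ bounded in $W^\beta$ and $b$ bounded in $W^{\beta+1}$, we claim that
\begin{equation}\label{eq:commutator}
 B_f=\cO(2),\qquad bB_f-B_{bf}=\cO(3).
\end{equation}
The bounds in $W^\beta$ follow from \eqref{eq:J} and
$\|b-b(\cdot+u)\|_\beta\leq C|u|$.  The bounds in $W^{\beta+1}$ follow in the
same way from the identities
\begin{align*}
 \partial_tB_f&=hf(t+h)-\int_0^hf(t+u)\,du,\\
 \partial_t(bB_f-B_{bf})&=b'B_f+h\bigl(b(t)-b(t+h)\bigr)f(t+h)\\
 &\qquad-\int_0^h\bigl(b(t)-b(t+u)\bigr)f(t+u)\,du.
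\end{align*}

\medskip\noindent\textbf{Step 3: integrate in $h$.}
Integration by parts gives $B_{\gamma''}=h\bar\gamma'-(\bar\gamma-\gamma)$.
Thus $\det(\bar\gamma-\gamma,\bar\gamma')=\det(\bar\gamma',B_{\gamma''})$.
Also $B_1=h^2/2$.  By \eqref{eq:frozen} and \eqref{eq:commutator}, the
integrand in \eqref{eq:reduced} is
\[
 \frac{p_s}{|h|^{2+s}}
 \left[\frac{\det(\gamma',B_{\gamma''})}{|\gamma'|^{2+s}}
 -|\gamma'|^\eps\frac{m\cos\theta}{sr}B_1\right]+\cO(0)
 =p_s\frac{B_F}{|h|^{2+s}}+k,
\]
where $k=\cO(0)$.  Interpolation gives
$\|k(\cdot,h)\|_{\beta+1/2}\leq C|h|^{-1/2}$, which is integrable in $h$.  The
proposition follows with $R_s[\gamma]=p_s^{-1}\int_{-\pi}^\pi k\,dh$.
\end{proof}

We can now write the nonlocal equation as a forced classical equation.  For a
curve on $\R/2\pi\Z$, symmetry will mean $\gamma(-t)=(-x(t),r(t))$.

\begin{proposition}\label{prop:forced}
Let $0<\eps<\eps_0$ and let $\gamma$ be $(\beta,M)$-admissible.  Then
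$H_s=\mu_sQ$ if and only if $H-Q=\cE_s[\gamma]$, where
\[
 \cE_s[\gamma]=|\gamma'|^{-\eps}J_s^{-1}\bigl(Q-\eps R_s[\gamma]\bigr)-Q
 +\frac{\eps m\cos\theta}{sr}.
\]
This function is even when $\gamma$ is symmetric, and
\begin{equation}\label{eq:E-bound}
 \|\cE_s[\gamma]\|_{\beta+1/4}\leq C(n,\beta,M)\,\eps.
\end{equation}
For fixed $s$, the map $\cE_s$ is continuous from the $(1,M)$-admissible
curves, with the topology of $W^3$, into $W^1$.
\end{proposition}

\begin{proof}
The equivalence follows on applying $J_s^{-1}$ to \eqref{eq:expansion} and
using \eqref{eq:HQ}.  If $\gamma$ is symmetric, then $H_s$, $F$, and $Q$ are
even, and $J_s$ preserves parity.  The functions $Q$, $\cos\theta/r$, and
$\eps^{-1}(|\gamma'|^{-\eps}-1)$ are bounded in $W^{\beta+1}$, so
\eqref{eq:E-bound} follows from Lemma~\ref{lem:J} and
Proposition~\ref{prop:expansion}.

Convergence in $W^3$ implies convergence in $C^2$, and the integrand in
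\eqref{eq:reduced} is bounded by $C|h|^{-s}$.  By dominated convergence,
$H_s$ and hence $R_s[\gamma]$ depend continuously on $\gamma$ in $L^2$.  As
$R_s[\gamma]$ is bounded in $W^{3/2}$, the dependence is continuous in
$W^{5/4}$.  Lemma~\ref{lem:J} then gives the last assertion.
\end{proof}

\section{The shrinking tori}\label{sec:existence}

Choose a point $(0,c)$ inside the convex curve $\gamma_*$ of
Proposition~\ref{prop:sign}, and consider the polar graphs
\[
 \gamma_\rho(t)=(\rho(t)\sin t,\ c-\rho(t)\cos t).
\]
Such a curve is symmetric when $\rho$ is even.  After reparametrisation,
$\gamma_*=\gamma_{\rho_*}$ for a smooth even function $\rho_*>0$.  Since
$\kappa=(\rho^2+2\rho'^2-\rho\rho'')(\rho^2+\rho'^2)^{-3/2}$, the equation
$H-Q=g$ takes the form
\begin{equation}\label{eq:polar}
 \rho''=\Phi_0(t,\rho,\rho')+\Phi_1(t,\rho,\rho')\,g,
\end{equation}
where $\Phi_0$ and $\Phi_1$ are smooth wherever $\rho>0$ and $r>0$.

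\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
Let $\mathcal U$ be a neighbourhood of $\rho_*$ among the even functions in
$W^3$.  We take it so small that, for some $M$, every $\gamma_\rho$ with
$\rho\in\mathcal U$ is $(1,M)$-admissible and has $\rho>0$ and $\kappa>0$.

\medskip\noindent\textbf{Step 1: shoot with a forcing term.}
For $\delta$ near $\delta_*$ and small even $g\in W^1$, let $\rho_{\delta,g}$
solve \eqref{eq:polar} on $[0,\pi]$ with $\rho(0)=c-\delta$ and $\rho'(0)=0$.
As $W^1\subset C^0$, this solution exists and depends continuously on
$(\delta,g)$ in $C^2[0,\pi]$.  By \eqref{eq:polar}, its third derivative
depends continuously on $(\delta,g)$ in $L^2(0,\pi)$.  Set
\[
 Z(\delta,g)=\rho_{\delta,g}'(\pi),\qquad
 \widetilde\rho_{\delta,g}(t)=\rho_{\delta,g}(t)-Z(\delta,g)\frac{t^2}{2\pi}.
\]
The derivative of $\widetilde\rho_{\delta,g}$ vanishes at $0$ and $\pi$.  Its
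even periodic extension therefore belongs to $W^3$, depends continuously on
$(\delta,g)$, and equals $\rho_*$ at $(\delta_*,0)$.

For $g=0$, the polar graph of $\rho_{\delta,0}$ is the orbit of
\eqref{eq:ode} up to its first return to $x=0$.  Its final tangent vector is
$(-\rho(\pi),\rho'(\pi))$, so $Z(\delta,0)$ has the sign of $-\Theta(\delta)$.
By Proposition~\ref{prop:sign}, we can choose $\delta_-<\delta_*<\delta_+$,
and then a closed ball $\mathcal B$ about $0$ among the even functions in
$W^1$, such that
\begin{equation}\label{eq:signs}
 \widetilde\rho_{\delta,g}\in\mathcal U,\qquad
 Z(\delta_-,g)>0>Z(\delta_+,g)
\end{equation}
for all $\delta\in[\delta_-,\delta_+]$ and $g\in\mathcal B$.

\medskip\noindent\textbf{Step 2: find a fixed point.}
Let $\Pi$ be the nearest-point projection of $\R$ onto $[\delta_-,\delta_+]$,
and define
\[
 \mathcal T(\delta,g)=\Bigl(\Pi\bigl(\delta+Z(\delta,g)\bigr),\
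 \cE_s\bigl[\gamma_{\widetilde\rho_{\delta,g}}\bigr]\Bigr).
\]
By Proposition~\ref{prop:forced}, for all small $\eps$ this is a continuous
map of $[\delta_-,\delta_+]\times\mathcal B$ into itself.  Its image is
relatively compact, because $W^{5/4}$ embeds compactly in $W^1$.  Schauder's
theorem gives a fixed point $(\delta,g)$.  The signs in \eqref{eq:signs}
exclude $\delta=\delta_\pm$, and hence $Z(\delta,g)=0$.  Thus
$\rho=\widetilde\rho_{\delta,g}$ solves $H-Q=g=\cE_s[\gamma_\rho]$ on
$[0,\pi]$, and by symmetry on the whole circle.
Proposition~\ref{prop:forced} gives $H_s=\mu_sQ$.

\medskip\noindent\textbf{Step 3: smoothness and convergence.}
If $\rho\in W^{\beta+2}$ for some $\beta\geq1$, then \eqref{eq:E-bound} gives
$g\in W^{\beta+1/4}$, and \eqref{eq:polar} gives $\rho\in W^{\beta+2+1/4}$.
Hence $\rho$ is smooth.  The curve $\gamma_\rho$ is symmetric and has positive
curvature, which proves (i).  The neighbourhood $\mathcal U$ may be taken
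arbitrarily small at the cost of decreasing $\eps$.  Letting it shrink to
$\rho_*$ as $s\to1$ proves (ii).
\end{proof}

\section{Thin holes for small orders}\label{sec:thin}

From now on $0<s\leq1/2$, the set $E$ is a self-shrinker of Angenent type, and
$t$ is arclength.  The positive constants $c$ and $C$ depend only on $n$.  In
this section we dilate $E$ so that
\begin{equation}\label{eq:normalised}
 \frac s\alpha H_s=\langle X,\nu\rangle,\qquad \alpha=|\Sn^n|.
\end{equation}
We use the following elementary fact twice.  A ball of radius $b$ with $X$ on
its boundary covers at least the fraction $1/2-C\varrho/b$ of
$\partial B_\varrho(X)$, for $0<\varrho<b$.  The contribution of $B_b(X)$ to
\eqref{eq:Hs} is therefore at most $Cb^{-s}$ if that ball lies in $E$, and at
least $-Cb^{-s}$ if it lies in $E^c$.

Although we have no bound on its diameter, $E$ is uniformly sparse at large
scales.

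\begin{lemma}\label{lem:sparse}
For every $X\in\R^{n+1}$,
\[
 \int_{E\setminus B_1(X)}\frac{dY}{|X-Y|^{n+1+s}}\leq C.
\]
\end{lemma}

\begin{proof}
Let $B_b(P)$ be a largest ball in $E$.  At some contact point with
$\partial E$ we have $\langle P,\nu\rangle\geq0$.  Otherwise a small
translation in the direction $P$ would detach the ball from $\partial E$.  At
that point, \eqref{eq:normalised} gives
\[
 b\leq\langle P+b\nu,\nu\rangle=\frac s\alpha H_s\leq(1+Cs)b^{-s}.
\]
Hence $b\leq C$, and every point of the cross-section $D$ is within distance
$C$ of the profile curve.

The profile curve consists of four monotone arcs.  Each meets a coordinate
square of side $R$ in a single arc of length at most $2R$.  For $R\geq1$, the
area of $D$ in such a square is consequently at most $CR$.  Each sphere of
revolution meets $B_R(X)$ in measure at most $CR^m$, so
$|E\cap B_R(X)|\leq CR^n$ for $R\geq1$.  Summation over dyadic annuli proves
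the lemma.
\end{proof}

Even a very small exterior ball now forces positive curvature, as in
\cite[Theorem~1.2]{BLV}.

\begin{lemma}\label{lem:exterior}
If $s$ is sufficiently small, depending only on $n$, then
$\langle X,\nu\rangle\geq1/2$ at every $X\in\partial E$ that has an exterior
tangent ball of radius $s^4$.
\end{lemma}

\begin{proof}
Put $b=s^4$, and split \eqref{eq:Hs} at the radii $b$ and $1$.  Using
Lemma~\ref{lem:sparse} in the outer region, we find
\[
 H_s(X)\geq-Cb^{-s}-\frac\alpha s(b^{-s}-1)+\Bigl(\frac\alpha s-C\Bigr).
\]
Thus $\langle X,\nu\rangle\geq2-(1+Cs)s^{-4s}$, and the right-hand side tends
to $1$ as $s\to0$.
\end{proof}

The resulting shape of the hole is best described after a further dilation.

\begin{definition}
Let $E$ be of Angenent type and satisfy \eqref{eq:shrinker}.  For $L\geq1$ and
$\lambda>0$, an \emph{$(L,\lambda)$-neck} is a subarc of the inner arc along
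which $1\leq r\leq2$, $\mu|X|\leq\lambda$, and $x$ increases by $5L$.
\end{definition}

\begin{proposition}\label{prop:neck-exists}
Given $L$ and $\lambda$, there is $s_0=s_0(n,L,\lambda)\in(0,1/2)$ such that,
for $s<s_0$, every self-shrinker of Angenent type has a dilate containing an
$(L,\lambda)$-neck.
\end{proposition}

\begin{proof}
Assume \eqref{eq:normalised} and put $b=s^4$.  The inner arc starts at a point
$(0,\delta)$ with $\delta=\min r$.  There
$\langle X,\nu\rangle=-\delta<0$, and $B_\delta(0)$ is an exterior tangent
ball.  By Lemma~\ref{lem:exterior}, $\delta<b$.

Move a ball of radius $b$ along the axis of rotation from $x=+\infty$ towards
the origin.  Since $\delta<b$, it has a first contact point $X$ with
$\partial E$.  At this point $r\leq b$ and
$|X|\geq\langle X,\nu\rangle\geq1/2$, so $|x|\geq1/3$.  By symmetry and the
monotonicity of $r$, we have $r\leq b$ along the inner arc until $x$ first
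reaches $s^2$.

Divide this part of the inner arc into the subarcs on which
$2^{-j-1}b\leq r\leq2^{-j}b$, for $j\geq0$.  On at least one of them, $x$
increases by $2^{-j-1}s^2$ or more.  Dilate $E$ by the factor $1/\varrho$,
where $\varrho=2^{-j-1}b$.  On the image of this subarc, $1\leq r\leq2$ and
$x$ increases by at least $s^{-2}$.  The dilated set satisfies
\eqref{eq:shrinker} with $\mu=\alpha\varrho^{1+s}/s$.  On the subarc we have
$|X|\leq2s^2/\varrho$, and hence $\mu|X|\leq2\alpha s$.  It remains to require
$s^{-2}\geq5L$ and $2\alpha s\leq\lambda$.
\end{proof}

\section{Exclusion of long necks}\label{sec:neck}

We differentiate \eqref{eq:shrinker} along the profile curve.  The formula for
the tangential derivative of $H_s$ is known \cite{CFSW}.  To avoid principal
values, we state it for the kernels
\[
 K_\sigma(X-Y)=(\sigma^2+|X-Y|^2)^{-(n+1+s)/2},\qquad 0<\sigma\leq1.
\]

\begin{lemma}\label{lem:derivative}
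Let $X=(x,re)\in\partial E$ and $V=(\cos\theta,\sin\theta\,e)$.  As
$\sigma\to0$, uniformly along the profile curve,
\begin{equation}\label{eq:derivative}
 \int_{\partial E}\langle V,\nu(Y)\rangle K_\sigma(X-Y)\,dY
 =\frac\mu2\,\theta'(x\cos\theta+r\sin\theta)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The function $H^\sigma=K_\sigma*(\chi_{E^c}-\chi_E)$ is smooth, and
$\nabla H^\sigma=2\int_{\partial E}\nu K_\sigma$.  On $\partial E$ it
converges to $H_s$, because the mean of $\chi_{E^c}-\chi_E$ over
$\partial B_\varrho(X)$ is $O(\varrho)$.  Near $X$, write $\partial E$ as a
graph over its tangent plane, with variable $v\in\R^n$.  The integrand in
\eqref{eq:derivative} is then an odd function of $v$ plus
$O(|v|^{1-n-s})$, uniformly in $\sigma$ and $X$.  This error is integrable, so
the left-hand side of \eqref{eq:derivative} converges uniformly.  Its limit
must be half the derivative of $H_s=\mu Q$, and
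$Q'=\theta'(x\cos\theta+r\sin\theta)$.
\end{proof}

On a neck, \eqref{eq:derivative} makes $\theta$ a nonnegative supersolution of
an equation with a positive potential.  We show that this is impossible on a
long interval.  The test function and the algebraic identity in Step~2 below
are those of the ground state representation and of the logarithmic estimate
for nonlocal equations; see \cite{FS,DKP}.

\begin{proposition}\label{prop:no-neck}
There are $L\geq1$ and $\lambda>0$, depending only on $n$, such that for
$0<s\leq1/2$ no self-shrinker of Angenent type contains an
$(L,\lambda)$-neck.
\end{proposition}

\begin{proof}
Let $I$ be the parameter interval of such a neck, on which $x$ runs from
$x_0\geq0$ to $x_0+5L$.  Define
\begin{align*}
 I_1&=\{t\in I:L\leq x-x_0\leq4L\},\\
 I_0&=\{t\in I:2L\leq x-x_0\leq3L\}.
\end{align*}
Since $x$ and $r$ are monotone, we have $|I_0|\geq L$, $|I_1|\leq4L$,
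$|I|\leq6L$, and $d\geq|t-\bar t|/\sqrt2$ on $I\times I$.  Also
$0\leq\theta\leq\pi/2$ on $I$.  The constants $c$ and $C$ below do not depend
on $L$, $\lambda$, $s$, or $\sigma$.

\medskip\noindent\textbf{Step 1: an inequality for the tangent angle.}
Let $t\in I$.  Pair each boundary point $Y=(\bar x,\bar r\omega)$,
$\bar x\geq0$, with its mirror image $Y^*=(-\bar x,\bar r\omega)$.  Put
$K=K_\sigma(X-Y)$ and $K^*=K_\sigma(X-Y^*)$, so that $K\geq K^*$.  Write
$d\bar A=\bar r^m\,d\bar t$ and $\omega_1=\langle\omega,e\rangle$.  The
left-hand side of \eqref{eq:derivative} is the integral of
\begin{equation}\label{eq:paired}
 \cos\theta\sin\bar\theta\,(K-K^*)
 -\sin\theta\cos\bar\theta\,\omega_1(K+K^*)
\end{equation}
with respect to $d\omega\,d\bar A$, where $\bar t$ ranges over the inner and
outer arcs.  The first term is nonnegative on both arcs.

It follows that $\theta\not\equiv0$ on $I_1$.  Otherwise
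\eqref{eq:derivative}, at an interior point of $I_1$, and Fatou's lemma would
give $\sin\bar\theta=0$ on both arcs, and $r$ would be constant.

Now let $t\in I_1$.  Both $K$ and $K^*$ increase with $\omega_1$, so
$\int\omega_1(K+K^*)\,d\omega\geq0$.  On the outer arc $\cos\bar\theta\leq0$,
and hence that arc makes a nonnegative contribution.  On the inner arc outside
$I$ we have $|\bar x-x|\geq L$ and $\cos\bar\theta\,d\bar t=d\bar x$.  By
\eqref{eq:ring}, this part contributes at least
\[
 -C\sin\theta\int_{|\bar x-x|\geq L}|\bar x-x|^{-2}\,d\bar x
 \geq-\frac CL\sin\theta.
\]
For $\bar t\in I$, we rewrite \eqref{eq:paired} as
\[
 \sin(\bar\theta-\theta)(K-K^*)
 +\sin\theta\cos\bar\theta\,\bigl[(1-\omega_1)K-(1+\omega_1)K^*\bigr].
\]
As $x\geq L$, estimate \eqref{eq:ring} shows that the term containing
$(1+\omega_1)K^*$ also contributes at least $-CL^{-1}\sin\theta$.  The term
containing $(1-\omega_1)K$ is nonnegative.  Its part with $|\bar x-x|\leq1$
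contributes at least $c\sin\theta$, because $K\geq c$ there.

Set $k(t,\bar t)=\int_{\Sn^m}(K-K^*)\,d\omega$.  For $L$ large, we have proved
that
\begin{equation}\label{eq:supersolution}
 \int_I\sin(\bar\theta-\theta)\,k\,d\bar A+c\,\theta
 \leq\frac\mu2\,\theta'(x\cos\theta+r\sin\theta)+o(1)
 \qquad\text{on }I_1.
\end{equation}
The kernel $k$ is symmetric, and
\begin{equation}\label{eq:k-bounds}
 0\leq k\leq C|t-\bar t|^{-2-s}\ \text{ on }I\times I,\qquad
 k\geq cL^{-n-2}\ \text{ on }I_1\times I_1.
\end{equation}
The upper bound follows from \eqref{eq:ring}.  The lower bound holds because,
on $I_1\times I_1$, we have $\sigma^2+|X-Y|^2\leq CL^2$ and
$|X-Y^*|^2\geq|X-Y|^2+4L^2$.

\medskip\noindent\textbf{Step 2: test the inequality.}
Define
\[
 \tau=\lambda\int_{I_1}\theta\,dt>0,\qquad u=\theta+\tau.
\]
Choose a smooth function $\eta:I\to[0,1]$ that equals $1$ on $I_0$, is
supported in the interior of $I_1$, and satisfies $|\eta'|\leq2/L$.  We
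multiply \eqref{eq:supersolution} by $\eta^2/u$ and integrate with respect to
$dA=r^m\,dt$.  In the double integral we symmetrise and use
\[
 (\bar u-u)\Bigl(\frac{\eta^2}u-\frac{\bar\eta^2}{\bar u}\Bigr)
 =\frac{(\bar u\eta-u\bar\eta)^2}{u\bar u}-(\eta-\bar\eta)^2,
 \qquad
 \frac2\pi\leq\frac{\sin(\bar u-u)}{\bar u-u}\leq1.
\]
Since $r\geq1$, the double integral is at least
\[
 \frac1\pi\mathcal D-C\iint_{I\times I}(\eta-\bar\eta)^2k\,dt\,d\bar t,
 \qquad
 \mathcal D:=\iint_{I\times I}
 \frac{(\bar u\eta-u\bar\eta)^2}{u\bar u}\,k\,dt\,d\bar t.
\]
By \eqref{eq:k-bounds}, the subtracted term is at most
$CL^{-2}\iint_{I\times I}|t-\bar t|^{-s}\,dt\,d\bar t\leq C$.

The right-hand side contains the curvature $\theta'$, which we remove by
integration by parts.  Put
\[
 G_1(\theta)=\int_0^\theta\frac{\cos v}{v+\tau}\,dv,\qquad
 G_2(\theta)=\int_0^\theta\frac{\sin v}{v+\tau}\,dv.
\]
Both functions lie between $0$ and $\theta/\tau$.  The derivatives of
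$\eta^2r^mx$ and $\eta^2r^{m+1}$ are bounded by $C|X|$, because $|X|\geq1$.
Using $\mu|X|\leq\lambda$, we obtain
\begin{align*}
 &\mu\int_I\frac{\eta^2}u\,\theta'(x\cos\theta+r\sin\theta)\,dA\\
 &\qquad=-\mu\int_{I_1}\bigl[(\eta^2r^mx)'G_1(\theta)
 +(\eta^2r^{m+1})'G_2(\theta)\bigr]\,dt
 \leq\frac{C\lambda}\tau\int_{I_1}\theta\,dt=C.
\end{align*}
Finally, $\tau$ does not depend on $\sigma$, so we may fix $\sigma$ so small
that the term $o(1)$ contributes at most $1$.  Altogether,
\begin{equation}\label{eq:energy}
 \mathcal D+\int_{I_0}\frac\theta{\theta+\tau}\,dt\leq C_1,
 \qquad C_1=C_1(n).
\end{equation}

\medskip\noindent\textbf{Step 3: choose $L$ and $\lambda$.}
Fix $L\geq2C_1+1$, large enough for Step~1.  By \eqref{eq:energy}, the subset
of $I_0$ on which $\theta\geq\tau$ has measure at most $2C_1$.  Hence
$\Omega=\{t\in I_0:\theta<\tau\}$ has measure at least $1$.  For $t\in\Omega$
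we have $\eta=1$ and $u<2\tau$, and therefore
\[
 \int_{I_1}\frac{(\bar u\eta-u\bar\eta)^2}{u\bar u}\,d\bar t
 \geq\int_{I_1}\Bigl(\frac{\bar\theta}{2\tau}-2\Bigr)d\bar t
 \geq\frac1{2\lambda}-8L.
\]
If $\lambda<1/(16L)$, then \eqref{eq:k-bounds} and \eqref{eq:energy} give
\[
 cL^{-n-2}\Bigl(\frac1{2\lambda}-8L\Bigr)\leq\mathcal D\leq C_1.
\]
This is false once $\lambda$ is sufficiently small in terms of $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Take $L$ and $\lambda$ from Proposition~\ref{prop:no-neck}, and then $s_0$
from Proposition~\ref{prop:neck-exists}.  A dilate of a self-shrinker of
Angenent type is again one.  If such a set existed for some $s<s_0$, the two
propositions would contradict each other.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV}
N.~Abatangelo and E.~Valdinoci, \emph{A notion of nonlocal curvature},
Numer. Funct. Anal. Optim. \textbf{35} (2014), 793--815.

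\bibitem{Angenent}
S.~B. Angenent, \emph{Shrinking doughnuts}, Nonlinear Diffusion Equations and
Their Equilibrium States, 3, Progr. Nonlinear Differential Equations Appl.,
vol.~7, Birkh\"auser, Boston, 1992, pp.~21--38.

\bibitem{BLV}
C.~Bucur, L.~Lombardini, and E.~Valdinoci, \emph{Complete stickiness of
nonlocal minimal surfaces for small values of the fractional parameter},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{36} (2019), 655--703.

\bibitem{CFSW}
X.~Cabr\'e, M.~M. Fall, J.~Sol\`a-Morales, and T.~Weth, \emph{Curves and
surfaces with constant nonlocal mean curvature: meeting Alexandrov and
Delaunay}, J. Reine Angew. Math. \textbf{745} (2018), 253--280.

\bibitem{CFW}
X.~Cabr\'e, M.~M. Fall, and T.~Weth, \emph{Delaunay hypersurfaces with constant
nonlocal mean curvature}, J. Math. Pures Appl. \textbf{110} (2018), 32--70.

\bibitem{CRS}
L.~Caffarelli, J.-M. Roquejoffre, and O.~Savin, \emph{Nonlocal minimal
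surfaces}, Comm. Pure Appl. Math. \textbf{63} (2010), 1111--1144.

\bibitem{CV}
L.~Caffarelli and E.~Valdinoci, \emph{Regularity properties of nonlocal minimal
surfaces via limiting arguments}, Adv. Math. \textbf{248} (2013), 843--871.

\bibitem{CN1}
A.~Cesaroni and M.~Novaga, \emph{Symmetric self-shrinkers for the fractional
mean curvature flow}, J. Geom. Anal. \textbf{30} (2020), 3698--3715.

\bibitem{CN2}
A.~Cesaroni and M.~Novaga, \emph{Stability and bifurcation of shrinking spheres
for the fractional mean curvature flow}, arXiv:2611.30246.

\bibitem{CMP}
A.~Chambolle, M.~Morini, and M.~Ponsiglione, \emph{Nonlocal curvature flows},
Arch. Ration. Mech. Anal. \textbf{218} (2015), 1263--1329.

\bibitem{CLW}
H.~Cheng, J.~Lai, and G.~Wei, \emph{Singular rotational self-similar tori for
odd $\sigma_k$-curvature flows}, arXiv:2609.01346.

\bibitem{CSV}
E.~Cinti, C.~Sinestrari, and E.~Valdinoci, \emph{Neckpinch singularities in
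fractional mean curvature flows}, Proc. Amer. Math. Soc. \textbf{146} (2018),
2637--2646.

\bibitem{DPW}
J.~D\'avila, M.~del Pino, and J.~Wei, \emph{Nonlocal $s$-minimal surfaces and
Lawson cones}, J. Differential Geom. \textbf{109} (2018), 111--175.

\bibitem{DKP}
A.~Di Castro, T.~Kuusi, and G.~Palatucci, \emph{Local behavior of fractional
$p$-minimizers}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire \textbf{33}
(2016), 1279--1299.

\bibitem{Duan}
X.~Duan, \emph{Uniqueness of the embedded self-shrinking torus of revolution in
$\R^3$}, arXiv:2612.01802.

\bibitem{FS}
R.~L. Frank and R.~Seiringer, \emph{Non-linear ground state representations and
sharp Hardy inequalities}, J. Funct. Anal. \textbf{255} (2008), 3407--3430.

\bibitem{Huisken}
G.~Huisken, \emph{Asymptotic behavior for singularities of the mean curvature
flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem{Imbert}
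C.~Imbert, \emph{Level set approach for fractional mean curvature flows},
Interfaces Free Bound. \textbf{11} (2009), 153--176.

\bibitem{JLM}
V.~Julin and D.~A. La Manna, \emph{Short time existence of the classical
solution to the fractional mean curvature flow}, Ann. Inst. H. Poincar\'e C
Anal. Non Lin\'eaire \textbf{37} (2020), 983--1016.

\bibitem{KM}
S.~Kleene and N.~M. M{\o}ller, \emph{Self-shrinkers with a rotational
symmetry}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3943--3963.

\bibitem{Mramor}
A.~Mramor, \emph{Compactness and finiteness theorems for rotationally symmetric
self shrinkers}, J. Geom. Anal. \textbf{31} (2021), 5094--5107.

\bibitem{Palasek}
S.~Palasek, \emph{A shrinking torus without rotational symmetry},
arXiv:2611.41789.

\bibitem{Peng}
P.~Peng, \emph{On the uniqueness of Angenent's torus among reflection-symmetric
self-shrinkers of revolution}, arXiv:2612.06287.

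\bibitem{PW}
O.~Perdomo and G.~Wei, \emph{Kleene--M{\o}ller's conjecture on compact embedded
rotational self-shrinker}, arXiv:2612.03285.

\end{thebibliography}

\end{document}
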